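\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\he}{\mathfrak{he}}
\newcommand{\sltwo}{\mathfrak{sl}_2(\R)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Isom}{Isom}
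\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\title{Compact homogeneous Lorentz spaces\\ via Killing fields of constant length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
In 2015, F.~G\"unther showed that compact homogeneous Lorentz spaces are reductive, and that a Ricci-flat one is flat unless its isometry group is compact. His proofs rest on the Adams--Stuck--Zeghib classification, on explicit curvature formulas, and on a theorem of Piccione and Zeghib. We replace all three by a short linear argument, which produces a timelike Killing field of constant length whenever the isometry group is non-compact. The same method gives short proofs of Zeghib's structure theorem and of G\"unther's description of the isotropy representation.
\end{abstract}

\section{Introduction}

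This paper gives elementary proofs of the main theorems of G\"unther's article \cite{G15} on compact homogeneous Lorentzian manifolds $M$. Its principal conclusions are that $M$ is reductive, that a Ricci-flat $M$ has compact $\Isom^0(M)$, and that a Ricci-flat, non-flat $M$ has compact $\Isom(M)$. The last statement is the starting point of Boucetta's recent proof \cite{Bo26} that Ricci-flatness implies flatness up to dimension six.

The argument of \cite{G15} begins with the classification of isometry algebras of compact Lorentzian manifolds by Adams and Stuck \cite{AS97} and Zeghib \cite{Ze98}. It describes $M$ as a quotient of a twisted product, and then uses the Ricci tensor of that product, computed in \cite{G11}. Isometry groups with infinitely many components are treated separately, by a dynamical theorem of Piccione and Zeghib \cite{PZ10} and a result of Romero and S\'anchez \cite{RS96}. Baues, Globke and Zeghib \cite{BGZ19} later obtained the list of isometry algebras of homogeneous $M$ from a structure theory of nil-invariant bilinear forms. None of these results is used below.

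Section~\ref{sec:basics} contains the whole mechanism. The scalar products of Killing fields span a finite-dimensional space of functions on $M$. The Killing fields annihilating this space have constant length, and they form an ideal $\fl$ with semisimple quotient (Lemma~\ref{lem:ideal}). If a sequence of isometries diverges, a rescaled limit of its adjoint actions has rank one. This forces $\fl$ to contain a timelike field (Proposition~\ref{prop:key}). The number of components of the isometry group plays no role.

The theorems are stated in Section~\ref{sec:main} and proved in Section~\ref{sec:proofs}, whose four paragraphs are independent of each other. Reductivity (Theorem~\ref{th:reductive}) and the Ricci-flat case (Theorem~\ref{th:ricci}) each follow from Proposition~\ref{prop:key} in a few lines. In particular, the complete proof in the Ricci-flat case consists of Paragraphs~\ref{par:notation}, \ref{par:basic} and~\ref{par:curvature}. We also recover the structure of $M$ (Theorem~\ref{th:structure}) and its isotropy representation (Theorem~\ref{th:isotropy}). Only Theorem~\ref{th:structure} needs further input, namely the list of Lie algebras with an invariant Lorentz form and Bieberbach's theorem. One clause of its formulation in \cite{G15}, about the center of a twisted Heisenberg group, needs a correction, which we explain in Paragraph~\ref{par:structure}.

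\section{Killing fields on compact homogeneous Lorentzian manifolds}\label{sec:basics}

\subsection{Notation and induced representation}\label{par:notation}

Throughout, $M$ is a connected compact homogeneous Lorentzian manifold of signature $(-,+,\dots,+)$, with volume measure $\mu$ and base point $x$. We write $I=\Isom(M)$ and $G=\Isom^0(M)$, and we denote the stabilizers of $x$ in these groups by $I_x$ and $H$. Since $G$ is transitive and $M$ is compact, there is a compact set $K\subseteq G$ with $K\cdot x=M$. Thus $I=KI_x$ and $G=KH$.

We identify the Lie algebra of $I$, with the usual change of sign, with the algebra $\fg$ of Killing fields, so that $\Ad(f)=f_*$. The Killing fields span every tangent space, and those vanishing at $x$ form the Lie algebra $\fh$ of $H$. We use two standard facts. A Killing field $X$ is determined by the values of $X$ and $\nabla X$ at one point. The map $h\mapsto dh_x$ embeds $I_x$ as a closed subgroup of $\mathrm{O}(T_xM)$ (apply \cite[Theorem~I.3.2]{Ko72} to the orthonormal frame bundle).

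\begin{lemma}\label{lem:proper}
A closed subgroup of $I$ with bounded image under $\Ad$ is compact.
\end{lemma}
\begin{proof}
Write its elements as $kh$ with $k\in K$ and $h\in I_x$. The maps $h_*$ are bounded, and so are the maps $dh_x$ that they induce on $\fg/\fh=T_xM$. Hence the elements $h$ lie in a compact set.
\end{proof}

For $X,Y\in\fg$, the symbol $\ip XY$ denotes the pointwise scalar product, which is a \emph{function} on $M$. For $f\in I$ and $X,Y,V\in\fg$,
\begin{equation}\label{eq:equiv}
\ip{f_*X}{f_*Y}=\ip XY\circ f^{-1},\qquad
X\ip YV=\ip{[X,Y]}V+\ip Y{[X,V]}.
\end{equation}
In particular, Zeghib's bilinear form $\kappa(X,Y)=\int_M\ip XY\,d\mu$ is $I$-invariant.

\begin{definition}
Let $W$ be the finite-dimensional space spanned by the functions $\ip YV$ with $Y,V\in\fg$. Let $\rho$ be the representation of $\fg$ on $W$ by differentiation, and put $\fl:=\ker\rho$.
\end{definition}

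By \eqref{eq:equiv}, a Killing field $X$ belongs to the ideal $\fl$ if and only if
\begin{equation}\label{eq:skew}
\ip{[X,Y]}V=-\ip Y{[X,V]}\qquad\text{for all }Y,V\in\fg.
\end{equation}
The group $I$ acts on $W$ and preserves the $L^2$ scalar product. Therefore
\begin{equation}\label{eq:norm}
\rho(\fg)\subseteq\mathfrak{so}(W),\qquad \|\rho(f_*X)\|=\|\rho(X)\|\quad(f\in I,\ X\in\fg),
\end{equation}
where $\|\cdot\|$ is the operator norm. In particular, $\fl$ is $I$-invariant.

\subsection{Basic results}\label{par:basic}

The first lemma is well known, see \cite[Lemma~6.1]{AS97}.

\begin{lemma}\label{lem:null}
A non-zero Killing field $X$ with $\ip XX\equiv0$ vanishes nowhere.
\end{lemma}
\begin{proof}
At a zero of $X$, the Hessian of $\ip XX$ is $2\ip{\nabla_uX}{\nabla_vX}$. So the image of $\nabla X$ at this point is totally isotropic and has dimension at most one. A skew-adjoint map has even rank. Hence $\nabla X$ vanishes there too, and $X=0$.
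\end{proof}

\begin{lemma}\label{lem:ideal}
The ideal $\fl$ has the following properties.
\begin{enumerate}
\item For $X,X'\in\fl$, the function $\ip X{X'}$ is constant. Evaluation at any point is injective on $\fl$.
\item $[\fl,\fh]=0$.
\item $\fg/\fl$ is compact semisimple (possibly zero).
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For $X\in\fl$ and $Y\in\fg$, equation \eqref{eq:skew} gives
\[Y\ip XX=-2\ip{[X,Y]}X=2\ip Y{[X,X]}=0.\]
So $\ip XX$ is constant. The two claims follow by polarization and from Lemma~\ref{lem:null}, respectively.

(ii) Let $X\in\fl$ and $Y\in\fh$. By \eqref{eq:skew}, the field $[X,Y]\in\fl$ vanishes at $x$. It is zero by~(i).

(iii) As a subalgebra of $\mathfrak{so}(W)$, the algebra $\fg/\fl$ is the sum of its center and a compact semisimple ideal. So we must show that $[U,\fg]\subseteq\fl$ implies $\rho(U)=0$. Let $X\in\fl$ and $Y\in\fg$, and put $X'=[X,Y]\in\fl$. Applying \eqref{eq:skew} to $X$, we get
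\[U\ip XY=-\ip{[X,U]}Y+\ip X{[U,Y]}=\ip U{X'}+\ip X{[U,Y]}.\]
The last term is constant by~(i). Hence $U(U\ip XY)=-\ip U{[X',U]}$, which is zero by \eqref{eq:skew} applied to $X'$. By \eqref{eq:equiv}, the image of $\rho(U)$ lies in the span of such functions $\ip XY$. Thus $\rho(U)^3=0$, and a nilpotent element of $\mathfrak{so}(W)$ is zero.
\end{proof}

By~(i), we may regard $\fl$, with its scalar product, as a subspace of any tangent space.

\begin{proposition}\label{prop:key}
Suppose that $I$ is not compact. Then:
\begin{enumerate}
\item There is a lightlike field $Z\in\fl\setminus\{0\}$ such that $\fn:=\{Y\in\fg:\ip ZY\equiv0\}$ is a hyperplane of $\fg$ containing $\fh$.
\item There is a timelike field $T\in\fl$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Fix a norm on $\fg$. By Lemma~\ref{lem:proper}, there are $f_n\in I$ with $t_n:=\|\Ad(f_n)\|\to\infty$. Replacing $f_n$ by its inverse where necessary, we may assume that $\|\Ad(f_n^{-1})\|\le t_n$. Along a subsequence,
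\[t_n^{-1}\Ad(f_n)\to A\ne0,\qquad t_n^{-1}\Ad(f_n^{-1})\to B.\]
Passing to the limit in \eqref{eq:equiv} and \eqref{eq:norm}, we obtain for all $X,Y\in\fg$
\begin{gather}
\ip{AX}{AY}\equiv0,\qquad \ip{BX}{BY}\equiv0,\qquad \rho(AX)=0,\label{eq:limit1}\\
\max_M|\ip{AX}Y|=\max_M|\ip X{BY}|.\label{eq:limit2}
\end{gather}
Choose $Z=AX\neq0$. By \eqref{eq:limit1} and Lemma~\ref{lem:null}, $Z$ is a lightlike element of $\fl$ with $Z_x\ne0$. For the same reason, evaluation at $x$ embeds $B(\fg)$ as a totally isotropic subspace of $T_xM$. So $\ker B$ has codimension at most one. By \eqref{eq:limit2},
\[\ker B\ \subseteq\ \fn\ \subseteq\ \{Y\in\fg: Y_x\perp Z_x\}.\]
The space on the right is a hyperplane containing $\fh$, so all three spaces coincide.

(ii) Suppose not. Then the scalar product on $\fl$ is positive semidefinite, and its kernel is $\R Z$. Hence $\fl\subseteq\fn$, and the line $\R Z$ is $I$-invariant. It follows that $\fn$ is $I$-invariant and therefore an ideal. But then $\fn/\fl$ is an ideal of codimension one in the semisimple algebra $\fg/\fl$, which is impossible.
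\end{proof}

\begin{remark}
The space $W$ is dual to the span of the image of the Gauss map, a standard tool in this subject (see \cite{PZ10,BGZ19}). Lemma~\ref{lem:ideal}(iii) is the form that \cite[Theorem~A(2)]{BGZ19} takes in our setting; only the short proof is ours. Rescaled limits of linear maps are the device behind Furstenberg's lemma \cite{Fu76}. Extracting isotropic subspaces from the growth of $\Ad(f_n)$ is an idea of Kowalsky \cite{Kow96}, and $\ker B$ is a linear counterpart of Zeghib's approximately stable foliation \cite{Ze99}. When $I$ has infinitely many components, the existence of a timelike Killing field is due to Piccione and Zeghib \cite[Corollary~3]{PZ10}.
\end{remark}

\subsection{Lie algebras and spaces appearing in the structure theorem}\label{par:algebras}

This paragraph is needed only for Theorems~\ref{th:structure} and~\ref{th:isotropy}. For $d\ge1$ and $\lambda\in\R_+^d$, the \emph{twisted Heisenberg algebra} $\he_d^\lambda$ has a basis $R,Z,X_1,Y_1,\dots,X_d,Y_d$ with non-zero brackets
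\[[X_k,Y_k]=\lambda_kZ,\qquad [R,X_k]=\lambda_kY_k,\qquad [R,Y_k]=-\lambda_kX_k.\]
Multiplying $\lambda$ by a positive number does not change the isomorphism type. We quote the following algebraic result of Medina \cite{Me85} and of Hilgert and Hofmann \cite{HH85}.

\begin{proposition}\label{prop:medina}
A Lie algebra with an ad-invariant Lorentzian scalar product is the orthogonal sum of a positive definite ideal and an ideal $\fs$, where $\fs$ is a timelike line, or $\sltwo$ with a positive multiple of its Killing form, or some $\he_d^\lambda$ with $\lambda\in\R_+^d$.
\end{proposition}

Now let $\fs$ be $\sltwo$ or $\he_d^\lambda$, with an ad-invariant Lorentzian scalar product. The brackets show that $[\fs,\fs]$ is spanned by ad-nilpotent elements, and that its centralizer in $\fs$ is the center $\fz(\fs)$. By invariance, $\fz(\fs)=[\fs,\fs]^\perp$. This space is zero in the first case and the lightlike line $\R Z$ in the second.

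Let $S$ be a connected Lie group with Lie algebra $\fs$ and the corresponding bi-invariant metric, and let $D$ be the identity component of its center. Let $N$ be a Riemannian manifold with a locally free isometric $D$-action. We write $\mathcal O$ for the distribution orthogonal to the $D$-orbits and $\Isom_D(N)$ for the group of isometries commuting with $D$. The following construction is from \cite{Ze98}.

\begin{definition}
The \emph{twisted product} $S\times_DN$ is the quotient of $S\times N$ by $(s,y)\sim(sz^{-1},zy)$, $z\in D$. Its metric is the one that makes the projection isometric on the orthogonal sum $TS\oplus\mathcal O$. The group
\[P:=(S\times\Isom_D(N))/\{(z,z):z\in D\}\]
acts isometrically on it by $[\gamma,\psi]\cdot[s,y]=[s\gamma^{-1},\psi(y)]$.
\end{definition}

\section{Main theorems}\label{sec:main}

Recall that $M$ is a connected compact homogeneous Lorentzian manifold, that $G=\Isom^0(M)$, and that $H\subseteq G$ is the isotropy group of $x$.

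\begin{theorem}\label{th:structure}
Suppose that $G$ is not compact. Then $\fg=\fk\oplus\fa\oplus\fs$ is a direct sum of ideals, where $\fk$ is compact semisimple, $\fa$ is abelian, and $\fs\cong\sltwo$ or $\fs\cong\he_d^\lambda$ with $\lambda\in\Z_+^d$.

Let $S$ be the subgroup generated by $\fs$, or any connected covering group of it. There are a twisted product $S\times_DN$, with $N$ compact and homogeneous, and a discrete subgroup $\Gamma\subset P$ such that the following hold.
\begin{enumerate}
\item $S\times_DN$ covers $M$ isometrically and $M\cong\Gamma\backslash(S\times_DN)$. The projection $P\to S/D$ maps $\Gamma$ isomorphically onto a uniform lattice $\Gamma_0$. The isometries of $S\times_DN$ commuting with $\Gamma$ act transitively.
\item Let $C$ be the identity component of the centralizer of $\{\psi:[\gamma,\psi]\in\Gamma\}$ in $\Isom_D(N)$. Then $C$ is transitive on $N$, and $G$ is the quotient of $S\times_DC:=(S\times C)/\{(z^{-1},z):z\in D\}$ by a discrete central subgroup.
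\item The subgroup generated by $\fs$ is closed in $G$ if and only if its center is compact.
\end{enumerate}
\end{theorem}

\begin{remark}
This is Zeghib's theorem \cite[Th\'eor\`eme~1.7]{Ze98} with the additions of \cite[Theorem~5]{G15}. If $\fs\cong\sltwo$, then $D$ is trivial. So $M$ is covered by the metric product $\widetilde{\mathrm{SL}_2(\R)}\times N$, whose first factor carries a positive multiple of the Killing form, and $\Gamma$ is the graph of a homomorphism $\Gamma_0\to\Isom(N)$.
\end{remark}

The next two results are \cite[Theorems~6 and~7]{G15}. A representation preserving a scalar product is \emph{weakly irreducible} if all its proper non-zero invariant subspaces are degenerate.

\begin{theorem}\label{th:reductive}
The identity component $H^0$ of $H$ is compact, and $G/H$ is reductive. In fact, $\fh$ has a complement in $\fg$ that is invariant under the full isotropy group $I_x$.
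\end{theorem}

\begin{theorem}\label{th:isotropy}
Let $\fs$ be an ideal of $\fg$ isomorphic to $\sltwo$ or to $\he_d^\lambda$. Then the $H$-module $T_xM$ is the orthogonal sum of $\fs$ and of irreducible spacelike submodules.
\begin{enumerate}
\item If $\fs\cong\sltwo$, then $\fs$ is irreducible.
\item If $\fs\cong\he_d^\lambda$, then $\fs$ is weakly irreducible, but it is neither irreducible nor a direct sum of irreducible submodules.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:ricci}
If $M$ is Ricci-flat and $\Isom(M)$ is not compact, then $M$ is a flat torus and $G$ is its group of translations.
\end{theorem}

This contains both \cite[Theorem~8]{G15} and \cite[Corollary~3.1]{G15}:

\begin{corollary}
If $M$ is Ricci-flat, then $\Isom^0(M)$ is compact. If in addition $M$ is not flat, then $\Isom(M)$ is compact.
\end{corollary}
\begin{proof}
If $\Isom(M)$ is compact, both claims are clear. Otherwise, Theorem~\ref{th:ricci} shows that $M$ is flat and $G$ is a torus.
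\end{proof}

\section{Geometry of compact homogeneous Lorentzian manifolds}\label{sec:proofs}

\subsection{Structure of the manifold}\label{par:structure}

We prove Theorem~\ref{th:structure}. By Proposition~\ref{prop:key}, the scalar product on $\fl$ is Lorentzian, and by \eqref{eq:skew} it is ad-invariant. On $\fl$, the form $\kappa$ is a positive multiple of it. Hence the $\kappa$-orthogonal space of $\fl$ is a complementary ideal, which is compact semisimple by Lemma~\ref{lem:ideal}(iii). Proposition~\ref{prop:medina} now gives $\fg=\fk\oplus\fa\oplus\fs$ with $\fs\subseteq\fl$ Lorentzian. The ideal $\fs$ is not a line, since otherwise $\Ad(G)$, and with it $G$, would be compact. We give $S$ the bi-invariant metric defined by the scalar product on $\fs$.

\smallskip\noindent\emph{The manifold $N$.}
Let $C$ be the identity component of the centralizer of $\fs$ in $G$; we check below that it is the group described in~(ii). It is closed, and its Lie algebra is $\fc=\fk\oplus\fa\oplus\fz(\fs)$. So $\Ad(C)$ is compact, and $C$ is compact by Lemma~\ref{lem:proper}. The multiplication homomorphism $S\times C\to G$ is onto. Put $N:=C\cdot x$.

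Let $y\in N$, and let a subscript $y$ denote evaluation at $y$. By Lemma~\ref{lem:ideal}(ii), applied at $y$, the Killing fields vanishing at $y$ lie in $\fc$. Consequently,
\begin{equation}\label{eq:transverse}
\fs_y+T_yN=T_yM,\qquad \fs_y\cap T_yN=\fz(\fs)_y,
\end{equation}
and $N$ has codimension $\dim[\fs,\fs]$. For $X,X'\in\fs$ and $Y\in\fc$, equation \eqref{eq:skew} gives $\ip{[X,X']}Y=0$. Comparing dimensions, we find
\[T_yN=[\fs,\fs]_y^\perp=\fz(\fs)_y\oplus\mathcal O_y,\qquad\text{where }\mathcal O_y:=\fs_y^\perp\text{ is spacelike.}\]
We make $N$ Riemannian by keeping the metric on $\mathcal O$ and, if $\fz(\fs)=\R Z$, declaring $Z$ a unit field orthogonal to $\mathcal O$. The group $C$ and the closed subgroup $\Lambda:=\{\gamma\in S:\gamma N=N\}$ preserve $\mathcal O$ and fix $\fz(\fs)$, so they act isometrically on $N$. The group $D$ acts through $C$, and it acts locally freely by Lemma~\ref{lem:ideal}(i). By \eqref{eq:transverse}, $D$ is the identity component of $\Lambda$. Thus $\Gamma_0:=\Lambda/D$ is discrete in $S/D$.

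\smallskip\noindent\emph{Proof of (i).}
Consider $\pi:S\times_DN\to M$, $[s,y]\mapsto s\cdot y$. Its differential at $[e,x]$ is an isometry onto $\fs_x\oplus\mathcal O_x$. The group $S\times C$ acts transitively and isometrically on $S\times_DN$ by $(s',c)\cdot[s,y]=[s's,cy]$, and $\pi$ is equivariant. Hence $\pi$ is an isometric covering.

Since $S$ permutes the $C$-orbits, $s\cdot y=s'\cdot y'$ holds exactly when $(s',y')=(s\gamma^{-1},\gamma y)$ for some $\gamma\in\Lambda$. So the fibers of $\pi$ are the orbits of
\[\Gamma:=\{[\gamma,\gamma|_N]:\gamma\in\Lambda\}\subset P.\]
This group projects isomorphically onto $\Gamma_0$ and is therefore discrete. It commutes with the transitive action of $S\times C$. The map $[s,y]\mapsto s\Lambda$ descends to a continuous surjection $M\to S/\Lambda$, so $\Gamma_0$ is cocompact.

\smallskip\noindent\emph{Proof of (ii).}
As $M=S\cdot N$, the group $C$ acts faithfully on $N$, where it commutes with $\Lambda$. Conversely, an isometry $\psi$ of $N$ commuting with $\Lambda$ extends to the isometry $s\cdot y\mapsto s\cdot\psi(y)$ of $M$. This extension commutes with $S$ and depends continuously on $\psi$. So the two descriptions of $C$ agree. The homomorphism $S\times_DC\to G$ is a surjection of connected Lie groups of equal dimension, so its kernel is discrete and central.

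\smallskip\noindent\emph{Proof of (iii).}
Take $S\subseteq G$. Its center is $Z(S)=S\cap Z(G)$, and $Z(G)$ is compact by Lemma~\ref{lem:proper}. So $Z(S)$ is compact if $S$ is closed. Conversely, let $Z(S)$ be compact. The kernel of $S\times C\to G$ lies in $Z(S)\times C$ and is thus compact. Hence this homomorphism is a closed map, and $S$ is closed.

\smallskip\noindent\emph{Integrality of $\lambda$.}
Let $\fs\cong\he_d^\lambda$ and take $S$ simply connected. Then $S/D=\R\ltimes\R^{2d}$ acts simply transitively on the Euclidean space $\R\times\R^{2d}$ by the isometries
\[(t,v)\cdot(u,w)=(t+u,\,v+e^{tJ}w),\]
where $J$ is skew-symmetric with eigenvalues $\pm i\lambda_k$. By Bieberbach's theorem, the translations in a discrete cocompact group of Euclidean isometries span the space. So $\Gamma_0$ contains a translation $(t,v)$ with $t>0$. Then $e^{tJ}=1$, that is, $t\lambda/2\pi\in\Z_+^d$. This proves Theorem~\ref{th:structure}.\qed

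\begin{remark}
For $\fs\cong\he_d^\lambda$, \cite[Theorem~5]{G15} also states that the subgroup $S\subseteq G$ is $\mathbb S^1\ltimes\mathrm{He}_d$, with center $\mathbb S^1$, if it is closed, and $\mathbb S^1\ltimes\widetilde{\mathrm{He}}_d$, with center $\R$, otherwise. Here $\widetilde{\mathrm{He}}_d$ is the simply connected Heisenberg group and $\mathrm{He}_d$ is its quotient by a lattice of its center.

If $Z(S)$ is connected, this follows from~(iii). Indeed, the universal cover of $S$ has center $\Z\times\R$, and the discrete subgroup $\pi_1(S)$ then projects onto $\Z$. After an automorphism $R\mapsto R+cZ$, it equals $\Z\times b\Z$ with $b>0$ or $b=0$, which gives the two groups.

However, $Z(S)$ need not be connected. Let $S_k=(\R/2\pi k\Z)\ltimes\mathrm{He}_1$ with $\lambda=1$ and $k\ge2$, one of the finite extensions allowed in \cite{Ze98}. Its center is $\Z/k\Z\times\mathbb S^1$. The integer Heisenberg group modulo its center is a uniform lattice $\Delta\subset\mathrm{He}_1$ meeting $Z(S_k)$ trivially. So $S_k$ acts faithfully on the Lorentzian four-manifold $M=S_k/\Delta$. Nilpotent subalgebras of $\fk\oplus\fa\oplus\sltwo$ are abelian, so here $\fs$ is a twisted Heisenberg algebra, necessarily of dimension four. Then $N$ is a circle, $\dim C=1$, and $S=G=S_k$. This is why Theorem~\ref{th:structure} is stated with $D$ in place of $Z(S)$.
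\end{remark}

\subsection{Reductivity}

We prove Theorem~\ref{th:reductive}. If $I$ is compact, so are $I_x$ and $H^0$, and averaging gives an invariant complement of $\fh$. Otherwise, take $Z$ and $T$ from Proposition~\ref{prop:key}.

By Lemma~\ref{lem:ideal}(ii), the group $H^0$ preserves $T$. It is thus a closed subgroup of $\mathrm O(T_xM)$ fixing a timelike vector, and so it is compact.

Let $Y\in\fh$ be non-zero. It is everywhere orthogonal to the nowhere vanishing lightlike field $Z$, so $\ip YY\ge0$. Since $Y$ has a zero, $\ip YY\not\equiv0$ by Lemma~\ref{lem:null}. Thus $\kappa$ is positive definite on $\fh$. As in \cite{G15}, the $\kappa$-orthogonal space of $\fh$ is then the required complement.\qed

\subsection{Isotropy representation}

We prove Theorem~\ref{th:isotropy}. The image of $\fs$ in $\fg/\fl$ is an ideal, hence compact semisimple, hence zero. So $\fs\subseteq\fl$, and $\fs$ embeds into $T_xM$ as an $H$-submodule with an ad-invariant scalar product. This product is Lorentzian. Otherwise, the quotient of $\fs$ by an ideal of dimension at most one would carry a positive definite invariant form, whereas such a quotient is $\sltwo$ or is solvable and non-abelian. Therefore $\fs^\perp\subset T_xM$ is spacelike and splits orthogonally into irreducible submodules.

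We claim that $\fs$ has no non-zero spacelike submodule. A vector $V$ in such a submodule has a bounded $H$-orbit, and hence a bounded orbit under $G=KH$. For ad-nilpotent $X\in\fs$, the polynomial $t\mapsto e^{t\ad X}V$ is then bounded, so $[X,V]=0$. Thus $V$ centralizes $[\fs,\fs]$ and lies in the isotropic space $\fz(\fs)$. Hence $V=0$.

If a proper non-zero submodule $E\subset\fs$ were non-degenerate, then $E$ or its orthogonal space in $\fs$ would be spacelike. So $\fs$ is weakly irreducible, and every such $E$ contains the invariant lightlike line $E\cap E^\perp$.

(i) An $H$-invariant lightlike line in $\sltwo$ would give an equivariant map from $M=G/H$ to the circle of lightlike lines. The image of $\mu$ would be a non-zero finite $\mathrm{PSL}_2(\R)$-invariant measure on this circle. There is none, because such a measure would be concentrated at the fixed point of every unipotent one-parameter subgroup. So $\fs$ is irreducible.

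(ii) The center $\R Z$ is an invariant lightlike line. A second one would span with it a non-degenerate invariant plane, contrary to weak irreducibility. So every non-zero submodule contains $\R Z$, and $\R Z$ is the only irreducible submodule of $\fs$.\qed

\subsection{Curvature}\label{par:curvature}

We prove Theorem~\ref{th:ricci}. Let $T\in\fl$ be the timelike field of Proposition~\ref{prop:key}. Every Killing field $Y$ satisfies Bochner's identity
\[\operatorname{div}(\nabla_YY)=\Ric(Y,Y)+\tr(\nabla Y\circ\nabla Y).\]
Since $\Ric=0$, the trace has integral zero over $M$. If $\nabla_TY=0$, the skew-adjoint map $\nabla Y$ kills $T$ and preserves the Euclidean space $T^\perp$. The trace is then non-positive, and it vanishes only where $\nabla Y$ does. Therefore,
\begin{equation}\label{eq:bochner}
\nabla_TY\equiv0\quad\Longrightarrow\quad\nabla Y\equiv0\qquad(Y\in\fg).
\end{equation}

As $T$ has constant length, $\nabla_TT=-\frac12\grad\ip TT=0$. So $T$ is parallel by \eqref{eq:bochner}. For any $Y\in\fg$, it follows that
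\[[T,Y]=\nabla_TY=-\grad\ip TY.\]
This field belongs to $\fl$ and vanishes at a maximum of $\ip TY$. By Lemma~\ref{lem:ideal}(i) it is zero, and by \eqref{eq:bochner} the field $Y$ is parallel.

Thus parallel fields span every tangent space, and $M$ is flat. Parallel fields commute, so $G$ is abelian. Being transitive and faithful, its action is simply transitive. Hence $G$ is a torus, and $M$ is this torus with a translation-invariant metric.\qed

\begin{remark}
The use of Bochner's identity for timelike Killing fields goes back to Romero and S\'anchez \cite{RS96}. For $G$-invariant timelike Killing fields, see also \cite[Theorem~3.2]{Bo26}.
\end{remark}

\end{document}
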